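\documentclass[10pt,letterpaper]{article}
\usepackage{fullpage,times,parskip}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{definition}[thm]{Definition}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ver}{\mathsf{V}}
\newcommand{\Edg}{\mathsf{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\girth}{girth}
\floatname{algorithm}{Construction}

\title{Coarse embeddability into $\ell_p$ is not closed under unions for $p>2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the union problem for coarse embeddings. If a metric space is covered by two subsets, each of which coarsely embeds into $\ell_p$, must the whole space do so? Dadarlat and Guentner proved that it must when $p=2$, and their theorem carries over to $1\le p<2$. We show that the answer is no for every $2<p<\infty$. Our counterexample is a single space $X=A\cup B$ built from finite graphs of bounded degree. The set $A$ coarsely embeds into $\ell_p$ for all $p>2$, and $B$ coarsely embeds into Hilbert space. Yet $X$ does not coarsely embed into $L_q$ for any finite $q$.

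Each of the two sets is a core graph with trees attached, and we embed it by a \emph{nested composition}: an embedding of the core, extended by one block of coordinates per tree. The trees of the two sets meet at their tips, which forces a Lipschitz map on $X$ to take similar values on the two cores. The first core makes such a map almost affine on certain hypercubes, and the second core makes its linear part small. Together they yield a Poincar\'e inequality that neither set satisfies alone.
\end{abstract}

\section{Introduction}

A coarse embedding is a map that keeps close points close and sends distant points far apart, with no requirement on the rates. This weak notion has strong consequences. Yu~\cite{Yu} proved the coarse Baum--Connes conjecture for spaces of bounded geometry that coarsely embed into Hilbert space. Kasparov and Yu~\cite{KY} proved the coarse Novikov conjecture when the host is any uniformly convex Banach space, and Wang, Xie, Yu and Zhu~\cite{WXYZ} extended Yu's theorem to every $\ell_p$ with $p<\infty$.

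To apply such theorems, one wants to assemble embeddable spaces from simpler parts. The most basic operation is a union. The \emph{union problem} for a metric property asks whether $X=A\cup B$ has the property whenever $A$ and $B$ have it in their induced metrics; see \cite{OR,KK} for discussions. Dadarlat and Guentner~\cite{DG} solved it affirmatively for coarse embeddability into Hilbert space. For $1\le p<2$, coarse embeddability into $\ell_p$ is the same property~\cite{No05,No06}. For $p>2$ it is a different property~\cite{JR}, and the Hilbertian proof does not apply. That proof uses a partition of unity to patch together maps into the unit sphere, and for $p>2$ an embedding into $\ell_p$ cannot in general be converted into such bounded maps. We know of no earlier answer for any finite $p>2$.

In this work we settle all of the remaining cases: \emph{for $1\le p<\infty$, coarse embeddability into $\ell_p$ is closed under finite unions if and only if $p\le2$.} The failure for $p>2$ is robust. It occurs for graphs of bounded degree, one of the two pieces is Hilbertian, and enlarging the exponent of the host does not help. The union also fails to embed into the reflexive Schatten classes and other interpolation spaces. Our proof does not cover all uniformly convex hosts.

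\paragraph{Nested composition.}
One step of our proof has the form of the composition of nested embeddings of Chawla and Sheridan~\cite{CS}. They extend an embedding of a good set $S$ to a set of outliers as follows. The outliers are grouped into clusters, and each cluster is sent to the image of an anchor in $S$. Each cluster then receives a block of coordinates of its own, which restores the distances that were collapsed. The embedding of $S$ is left intact.

In our setting, this step handles attached trees. We take two graphs $Y$ and $Q$, which we call cores, and join every vertex of $Q$ to a vertex of $Y$ by a long connector. The set $A$ consists of $Y$ and the first part of every connector, and $B$ consists of $Q$ and the second part. From either side, the connectors are clusters of outliers with one anchor each, so nested composition absorbs them at no cost. A map on $A\cup B$ must instead respect both ends of every connector. Our clusters are explicit, so we do not need the random clustering of \cite{CS}.

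\paragraph{A rigid core.}
The group $\ZZ_2^n$ acts on $Y$, and its generators $W_1,\dots,W_n$ move every vertex far. An embedding of $Y$ into $\ell_p$ can keep $y$ and $W_jy$ far apart, using one coordinate for each $j$. We show that something of this kind is unavoidable: after smoothing, a Lipschitz map on $X$ is almost affine on a typical low-dimensional subcube of an orbit.

\paragraph{A core that shortens linear parts.}
The edges of $Q$ perform the moves $W_j$ at unit cost, with only boundedly many moves available at each vertex. They are arranged along a graph of large girth. We show that any function that stays moderately close to a Lipschitz function on $Q$ has bounded linear Fourier coefficients on average. A map that is almost affine and has bounded linear coefficients cannot separate $y$ from $W_jy$.

\subsection*{Further related work}

\paragraph{Union theorems.}
Finite unions preserve finite asymptotic dimension~\cite{BD}, and Karamanlis and Kravaris~\cite{KK} recently showed that they preserve nontrivial metric type and non-universality. Makarychev and Makarychev~\cite{MM} proved a bi-Lipschitz union theorem for Hilbert space, and Chakarov \textit{et al.}~\cite{CMMV} study unions of many Euclidean sets. The bi-Lipschitz union problem for $\ell_p$ is a separate question, and we do not address it. In particular, a union with unbounded distortion may still embed coarsely.

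\paragraph{Extensions and twisted unions.}
Bi-Lipschitz extension to outliers is developed further in~\cite{CFST}. Joining two differently metrized copies of a set by rungs is a known source of lower bounds for Lipschitz extension~\cite{JLS,NR}. Ostrovskii and Randrianantoanina~\cite{OR} study the embeddability of these twisted unions. Our connectors are a version of the rungs. They have to be actual paths, since a coarse embedding may stretch a long rung arbitrarily.

\paragraph{Covers and relative expanders.}
That homology covers of graphs with large girth embed into Hilbert space is due to Arzhantseva, Guentner and \v{S}pakula~\cite{AGS} modulo $2$, and to Khukhro~\cite{Kh} for other moduli. Arzhantseva and Tessera~\cite{AT} and Delabie and Khukhro~\cite{DK} combine such covers with Poincar\'e inequalities that hold only along a subgroup. Our graph $Y$ follows this pattern. It is modeled on the torus with diagonal steps and half-turns that underlies metric cotype~\cite{MN}, and we choose it as a random lift, in the spirit of~\cite{BL}. By the theorem of Dadarlat and Guentner, any counterexample must have a piece that embeds into $\ell_p$ but not into Hilbert space. We construct our own because we need its rigidity, and we do not claim the existence of such a piece as a contribution.

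\section{Definitions and main results}

We first fix terminology and then state the results.

\subsection*{Coarse embeddings}

Graphs are simple and may be disconnected. We write $\Ver(G)$ and $\Edg(G)$ for the vertices and edges of $G$, and $d_G$ for the graph distance, which is $\infty$ between components. Averages over finite sets are uniform, and $L_q$ norms on finite sets are normalized accordingly. We allow complex coordinates in $\ell_p$, which changes it only by a real isomorphism.

\begin{definition}
A map $f$ from a metric space $(X,d)$ to a Banach space is a \emph{coarse embedding} if for every $R>0$,
\[
\sup\{\|f(u)-f(v)\|: d(u,v)\le R\}<\infty
\quad\text{and}\quad
\sup\{d(u,v):\|f(u)-f(v)\|\le R\}<\infty .
\]
\end{definition}

\begin{definition}
The \emph{coarse disjoint union} of finite connected graphs $G_1,G_2,\dots$ is the union of their vertex sets with the following metric. Within $G_i$ the distance is $d_{G_i}$. Between $G_i$ and $G_j$, $i\ne j$, it is $i+j+\operatorname{diam}G_i+\operatorname{diam}G_j$.
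\end{definition}

If the degrees are bounded, this space has \emph{bounded geometry}: for each $R$, the balls of radius $R$ have bounded cardinality. We will build coarse embeddings from the following finite version.

\begin{definition}
A map $\alpha$ from a finite graph $G$ to $\ell_p$ is an \emph{$(L,R)$-embedding} if adjacent vertices are mapped within distance $L$ of each other, and
\[
\|\alpha(u)-\alpha(v)\|_p^p\ \ge\ \min\{d_G(u,v),R\}\qquad\text{for all }u,v\in\Ver(G).
\]
\end{definition}

It suffices to find such a map on each component. One more coordinate, constant on components, then separates them.

\subsection*{Curved spaces}

Our lower bound uses one property of the host. It is a weak power-type form of Pisier's uniform curvedness~\cite{Pi}.

\begin{definition}\label{def:curved}
A Banach space $E$ is \emph{curved} if there are $\theta\in(0,1]$ and $K\ge1$ with the following property. Let $\Omega,\Omega'$ be finite sets, and let $T:\RR^\Omega\to\RR^{\Omega'}$ be linear with $\|T\|_{1\to1}\le1$ and $\|T\|_{\infty\to\infty}\le1$. Then every $\varphi:\Omega\to E$ satisfies
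\[
\Ex_{\omega'\in\Omega'}\|(T\varphi)(\omega')\|\ \le\ K\,\|T\|_{2\to2}^{\theta}\,\|\varphi\|_\infty ,
\]
where $T$ acts on $E$-valued functions through its matrix and $\|\varphi\|_\infty=\max_\omega\|\varphi(\omega)\|$.
\end{definition}

Every $L_q$ with $1<q<\infty$ is curved. Indeed, the Riesz--Thorin theorem gives $\|T\|_{q\to q}\le\|T\|_{2\to2}^\theta$ for $\theta=2\min\{1/q,1-1/q\}$, and Fubini's theorem transfers this bound to $L_q$-valued functions. More generally, $T$ is a contraction on $L_2(\Omega;E_0)$ for every Banach space $E_0$, by the Schur test. So each complex interpolation space $[E_0,E_1]_\theta$ with $E_1$ a Hilbert space and $0<\theta<1$ is curved. This includes the Schatten classes $S_q$ for $1<q<\infty$.

\subsection*{Main results}

\paragraph{Unions.} Our main theorem is the following.

\begin{thm}\label{thm:main}
There is a coarse disjoint union $X$ of finite connected graphs of degree at most $260$, and there are subsets $A,B$ with $X=A\cup B$, such that in the induced metrics:
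\begin{enumerate}[(a)]
\item $A$ coarsely embeds into $\ell_p$ for every $2<p<\infty$;
\item $B$ coarsely embeds into $\ell_p$ for every $1\le p<\infty$;
\item $X$ does not coarsely embed into any curved Banach space.
\end{enumerate}
\end{thm}

Since $L_1$ coarsely embeds into Hilbert space~\cite{No05}, part (c) excludes every $L_q$ with $1\le q<\infty$.

\begin{cor}
Let $1\le p<\infty$. Among metric spaces of bounded geometry, coarse embeddability into $\ell_p$ is closed under finite unions if and only if $p\le2$. The same holds for $L_p[0,1]$.
\end{cor}

\begin{proof}
For $p>2$, apply Theorem~\ref{thm:main}. For $p\le 2$, a separable metric space coarsely embeds into $\ell_p$, or into $L_p[0,1]$, if and only if it coarsely embeds into Hilbert space~\cite{No05,No06}. The latter property is closed under finite unions~\cite{DG}.
\end{proof}

\begin{cor}
Let $E$ be curved, and suppose that for some $2<p<\infty$ it contains the spaces $\ell_p^N$, $N\ge1$, with uniformly bounded distortion. Then coarse embeddability into $E$ is not closed under finite unions.
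\end{cor}

\begin{proof}
A locally finite metric space coarsely embeds into $E$ if its finite subsets do so uniformly~\cite{Os}. Hence $A$ and $B$ coarsely embed into $E$, while $X$ does not.
\end{proof}

\paragraph{The rigid core.} The main technical component is the graph $Y$. For an automorphism $W_j$ of $Y$ and a function $\varphi$ on $\Ver(Y)$, write $\partial_j\varphi(y)=\varphi(y)-\varphi(W_jy)$. Let $P$ be the lazy random walk operator of $Y$, which stays put with probability $1/2$ and otherwise moves to a uniform neighbor. It commutes with all automorphisms.

\begin{thm}\label{thm:core}
There is an absolute constant $\kappa\in(0,1)$ with the following property. For all integers $n,m,g\ge2$ there is a finite $258$-regular graph $Y$, with a free action of $\ZZ_2^n$ by automorphisms generated by $W_1,\dots,W_n$, such that:
\begin{enumerate}[(a)]
\item $d_Y(y,W_jy)\ge m$ for all $y$ and $j$;
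\item if $1\le p<\infty$ and $a:=mn^{-1/p}\ge1$, then $Y$ has a $(6,\min\{g,a/\pi\})$-embedding into $\ell_p$;
\item for every integer $i\ge0$ and every $\varphi:\Ver(Y)\to\CC$,
\[
\big(\Ex_{j}\|\partial_jP^i\varphi\|_2^2\big)^{1/2}\le 2\big(\kappa^i+2m/\sqrt n\big)\|\varphi\|_2 .
\]
\end{enumerate}
\end{thm}

We will take $n^{1/p}\ll m\ll\sqrt n$, so that (b) and (c) are both useful. This is where $p>2$ enters. The only outside construction that we need is the family of Ramanujan graphs for the prime $257$.

\begin{fact}[Lubotzky, Phillips and Sarnak~\cite{LPS}]\label{fact:lps}
There are a constant $c_0>0$ and an infinite family of connected $258$-regular graphs in which every member with $N$ vertices has girth at least $c_0\ln N$ and second largest adjacency eigenvalue at most $2\sqrt{257}<129$.
\end{fact}

\section{The union and its Poincar\'e inequality}\label{sec:union}

In this section we construct $X$ and prove Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:core} and three lemmas that are proved later.

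Let $\Lambda_1,\Lambda_2,\dots$ be graphs from Fact~\ref{fact:lps} whose sizes tend to infinity. We build one finite graph $X_k$ from each $\Lambda=\Lambda_k$, and we suppress $k$ in the parameters. Put $t=|\Edg(\Lambda)|$ and $\lambda=\ln t$. Choose a prime $n\in[e^{\lambda^3},2e^{\lambda^3}]$, and set
\[
\eta=e^{-\lambda^2},\qquad m=\lfloor\eta\sqrt n\rfloor,\qquad r=\lceil\lambda^4\rceil,\qquad s=\lfloor\girth(\Lambda)/2\rfloor-2 .
\]
After discarding finitely many $k$, we have $m\ge2$, $s\ge1$, $n>t$ and $n^2t\le2^r$. Moreover $s=\Omega(\lambda)$. Hence for all fixed $\theta>0$ and $p>2$, as $k\to\infty$,
\begin{equation}\label{eq:params}
t\,r\,\eta^\theta\to0,\qquad r\cdot257^{-\theta s/2}\to0,\qquad mn^{-1/p}\to\infty .
\end{equation}

Identify $\{1,\dots,n\}$ with the field $\FF_n$, and assign distinct elements $c_e\in\FF_n$ to the edges of $\Lambda$. Let $\Sigma=\FF_n\times(\FF_n\setminus\{0\})$. For $\sigma=(\sigma_0,\sigma_1)\in\Sigma$, define $j_\sigma(e)=\sigma_0+\sigma_1c_e$. Each $j_\sigma$ is injective. If $e\ne e'$ and $\sigma$ is uniform, then $(j_\sigma(e),j_\sigma(e'))$ is a uniform ordered pair of distinct indices. For $x\in\ZZ_2^{\Edg(\Lambda)}$ we write $W_\sigma^x=\prod_eW_{j_\sigma(e)}^{x_e}$.

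\begin{algorithm}[h]
\caption{The graph $X_k$ and its pieces $A_k$ and $B_k$}\label{alg:union}
\begin{algorithmic}[1]
\State Let $Y$ be the graph of Theorem~\ref{thm:core} with parameters $n$, $m$ and $g=r$.
\State Let $Q$ have vertex set $\Sigma\times\Ver(\Lambda)\times\Ver(Y)$. For all $\sigma$, $y$ and $e=\{z,z'\}\in\Edg(\Lambda)$, join $(\sigma,z,y)$ to $(\sigma,z',W_{j_\sigma(e)}y)$.
\State At each $y\in\Ver(Y)$, attach a binary tree rooted at $y$, of depth at most $r$, with leaves indexed by $\Sigma\times\Ver(\Lambda)$.
\State Join the leaf $(\sigma,z)$ of the tree at $y$ to the vertex $(\sigma,z,y)$ of $Q$ by a new path of length $2r$, called a \emph{stem}.
\State Let $A_k$ consist of $Y$, the binary trees, and each stem from its leaf to its midpoint.
\State Let $B_k$ consist of $Q$ and each stem from its midpoint to $Q$.
\State Output $X_k=A_k\cup B_k$.
\end{algorithmic}
\end{algorithm}

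The trees in step 3 exist because $|\Sigma|\,|\Ver(\Lambda)|\le n^2t\le2^r$. All degrees in $X_k$ are at most $260$. Let $(X,d)$ be the coarse disjoint union of all components of all the $X_k$. Let $A$ and $B$ be the unions of the vertex sets of the $A_k$ and of the $B_k$.

We record two properties of distances. First, $(\sigma,z,y)$ is within $3r$ of $y$. Every $W_j$ is used by some edge of $Q$ over each $y$, so
\begin{equation}\label{eq:near}
d\big(y,(\sigma,z,y)\big)\le3r\qquad\text{and}\qquad d(y,W_jy)\le6r+1 .
\end{equation}
Second, $A_k$ and $B_k$ meet only at midpoints, and distinct midpoints are at distance at least $2r$ in each of the two graphs. A shortest path between two vertices of one piece that uses an edge of the other piece must travel in the latter between distinct midpoints. Therefore
\begin{equation}\label{eq:local}
\text{if $G\in\{A_k,B_k\}$, $u,v\in\Ver(G)$ and $d_{X_k}(u,v)<2r$, then $d_G(u,v)=d_{X_k}(u,v)$.}
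\end{equation}

We now state the three lemmas. The first is proved in Section~\ref{sec:nested} and the other two in Section~\ref{sec:bounds}. Whenever $E$ is a curved space, $\theta$ and $K$ are as in Definition~\ref{def:curved}, and $C$ denotes a constant that depends only on them.

\begin{lem}\label{lem:pieces}
The set $A$ coarsely embeds into $\ell_p$ for every $2<p<\infty$, and $B$ does so for every $1\le p<\infty$.
\end{lem}

\begin{lem}\label{lem:smooth}
Let $E$ be curved. There is a power $U$ of $P$ such that every $\varphi:\Ver(Y)\to E$ satisfies the following.
\begin{enumerate}[(a)]
\item If $\varphi$ maps adjacent vertices within distance $1$, then $\Ex_{j,y}\|\partial_j(\varphi-U\varphi)(y)\|\le C$.
\item $\Ex_{j,y}\|\partial_jU\varphi(y)\|\le C\eta^\theta\|\varphi\|_\infty$.
\end{enumerate}
\end{lem}

For a function $F$ on the cube $\ZZ_2^{\Edg(\Lambda)}$, let $\widehat F(e)=\Ex_x(-1)^{x_e}F(x)$ be its linear Fourier coefficient at $e$. Let $\one_e$ denote the unit vector at $e$.

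\begin{lem}\label{lem:linear}
Let $E$ be curved. Let $F$ and $G_z$, for $z\in\Ver(\Lambda)$, be functions from $\ZZ_2^{\Edg(\Lambda)}$ to $E$. Suppose that $\|G_z-F\|_\infty\le R$ for all $z$, and that $\|G_z(x)-G_{z'}(x+\one_e)\|\le1$ for all $x$ and all edges $e=\{z,z'\}$. Then
\[
\Ex_e\|\widehat F(e)\|\le C\big(1+R\cdot257^{-\theta s/2}\big).
\]
\end{lem}

These lemmas give the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (a) and (b) are Lemma~\ref{lem:pieces}. For (c), suppose that $f$ is a coarse embedding of $X$ into a curved space $E$. After scaling, $f$ maps adjacent vertices within distance $1$, so it is $1$-Lipschitz on each component. We claim that, with $y$ ranging over the core $Y$ of $X_k$,
\begin{equation}\label{eq:poincare}
\Ex_{j,y}\|f(y)-f(W_jy)\|\le C'
\end{equation}
for a constant $C'$ independent of $k$. By \eqref{eq:local} and Theorem~\ref{thm:core}(a), every pair in this average has distance at least $\min\{m,2r\}$, which tends to infinity. So the claim contradicts the definition of a coarse embedding.

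Fix $k$, write $f_Y$ for the restriction of $f$ to $Y$, and put $F=Uf_Y$. Lemma~\ref{lem:smooth}(a) gives
\begin{equation}\label{eq:step0}
\Ex_{j,y}\|\partial_jf_Y(y)\|\le C+\Ex_{j,y}\|\partial_jF(y)\| .
\end{equation}
For $\sigma\in\Sigma$ and $y\in\Ver(Y)$, consider the restriction of $F$ to a subcube, $F_{\sigma,y}(x)=F(W_\sigma^xy)$.

\emph{The linear coefficients are bounded.} Let $f_{\sigma,z}(y)=f(\sigma,z,y)$. By \eqref{eq:near}, $\|f_{\sigma,z}-f_Y\|_\infty\le3r$. For each edge $e=\{z,z'\}$ of $\Lambda$, the edges of $Q$ give $\|f_{\sigma,z}-f_{\sigma,z'}\circ W_{j_\sigma(e)}\|_\infty\le1$. The operator $U$ takes averages and commutes with every $W_j$, so both bounds survive when we apply it. Thus $F_{\sigma,y}$ and the functions $G_z(x)=(Uf_{\sigma,z})(W_\sigma^xy)$ satisfy the hypotheses of Lemma~\ref{lem:linear} with $R=3r$. For all $\sigma$ and $y$ we obtain
\begin{equation}\label{eq:step1}
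\Ex_e\|\widehat{F_{\sigma,y}}(e)\|\le C\big(1+3r\cdot257^{-\theta s/2}\big).
\end{equation}

\emph{The function $F$ is almost affine on the subcubes.} By \eqref{eq:near}, $\|\partial_if_Y\|_\infty\le6r+1$ for each $i$. Applying Lemma~\ref{lem:smooth}(b) to $\partial_if_Y$ and averaging over $i$ gives
\begin{equation}\label{eq:second}
\Ex_{i,j,y}\|\partial_i\partial_jF(y)\|\le C\eta^\theta(6r+1).
\end{equation}
Fix $\sigma$ and $e$, and let $j=j_\sigma(e)$. The vector $2\widehat{F_{\sigma,y}}(e)$ is the average of $\partial_jF(W_\sigma^xy)$ over those $x$ with $x_e=0$. We pass from $y$ to $W_\sigma^xy$ one generator at a time. Each generator preserves the uniform measure on $\Ver(Y)$, so
\[
\Ex_y\big\|\partial_jF(y)-2\widehat{F_{\sigma,y}}(e)\big\|\le\sum_{e'\ne e}\Ex_y\|\partial_{j_\sigma(e')}\partial_jF(y)\| .
\]
Now average over $\sigma$. Each term on the right becomes an average over ordered pairs of distinct indices, which is at most twice the left side of \eqref{eq:second}. The index $j_\sigma(e)$ is uniform. Averaging also over $e$ and using \eqref{eq:step1}, we get
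\[
\Ex_{j,y}\|\partial_jF(y)\|\le2C\big(1+3r\cdot257^{-\theta s/2}\big)+2Ct\,\eta^\theta(6r+1).
\]
By \eqref{eq:params}, the right side is bounded independently of $k$. Together with \eqref{eq:step0}, this proves \eqref{eq:poincare}.
\end{proof}

\section{Nested compositions into $\ell_p$}\label{sec:nested}

In this section we embed the two pieces. We use three lemmas: one extends an embedding from a core to its attached trees, one embeds homology covers, and one passes from finite graphs to a coarse embedding. Throughout, $1\le p<\infty$, and $|$ denotes concatenation of coordinates.

The first lemma is the composition of \cite[Algorithm~2]{CS}, in the case where the clusters are trees.

\begin{lem}\label{lem:compose}
Let $G$ be obtained from a finite graph $S$ by attaching disjoint trees $T_o$, $o\in\Ver(S)$, where $T_o$ is rooted at $o$ and meets $S$ only there. If $S$ has an $(L,R)$-embedding into $\ell_p$ with $L\ge1$, then so does $G$.
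\end{lem}

For a finite graph $\Gamma$ with a fixed orientation and $b\in\{2,3\}$, define $\Gamma[b]$ as follows. Its vertex set is $\Ver(\Gamma)\times\ZZ_b^{\Edg(\Gamma)}$, and each oriented edge $e=(z,z')$ joins $(z,x)$ to $(z',x+\one_e)$ for every $x$. The components are the homology covers of \cite{AGS,Kh}, and the next lemma is their observation.

\begin{lem}\label{lem:homology}
The graph $\Gamma[b]$ has a $(2,\girth(\Gamma))$-embedding into $\ell_p$.
\end{lem}

\begin{lem}\label{lem:assemble}
Let $G$ be the disjoint union of finite graphs $G_k$ that have $(L,R_k)$-embeddings into $\ell_p$, where $R_k\to\infty$. Let $d\le d_G$ be a metric on $\Ver(G)$. Suppose that for every $R$, all but finitely many pairs with $d(u,v)\le R$ have $d_G(u,v)\le R$. Then $(\Ver(G),d)$ coarsely embeds into $\ell_p$.
\end{lem}

\subsection{Proofs of the embedding lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:compose}]
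Let $\alpha_S$ be the given embedding. For $u\in T_o$, define its anchor to be $\gamma(u)=o$. Let $\alpha_o(u)\in\{0,1\}^{\Edg(T_o)}$ be the indicator of the path from $o$ to $u$ if $u\in T_o$, and $0$ otherwise. Set
\[
\alpha(u)=\big(\alpha_S(\gamma(u))\ \big|\ (\alpha_o(u))_{o\in\Ver(S)}\big).
\]
An edge of $S$ changes only the first block, and an edge of a tree changes one coordinate by $1$. So adjacent vertices are mapped within distance $L$. If $\gamma(u)=\gamma(v)$, then $\|\alpha(u)-\alpha(v)\|_p^p=d_G(u,v)$. Otherwise,
\[
\|\alpha(u)-\alpha(v)\|_p^p\ge\min\{d_S(\gamma(u),\gamma(v)),R\}+d_G(u,\gamma(u))+d_G(v,\gamma(v))\ge\min\{d_G(u,v),R\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:homology}]
Map $(z,x)$ to the $0/1$ vector that has a $1$ in position $(e,x_e)$ for each edge $e$. The $p$th power of the distance between two images is twice the Hamming distance between the corresponding vectors $x$. In particular, adjacent vertices are mapped within distance $2$.

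Let $(z,x)$ and $(z',x')$ lie in one component, and let $h$ be the Hamming distance between $x$ and $x'$. View $x'-x$ as a $1$-chain modulo $b$. Its boundary is $z'-z$, because this holds along every path. Suppose that $h<\girth(\Gamma)$. Then the support of the chain is a forest. A boundary sums to zero on each tree of the forest, so either $z=z'$ or both lie in one tree. On a forest, a chain is determined by its boundary. Hence $x'-x$ is the chain of the simple path from $z$ to $z'$, and this path has length $h$. Its lift joins $(z,x)$ to $(z',x')$. In all cases, then, $h$ is at least the minimum of the girth and the graph distance.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:assemble}]
Let $\alpha_k$ be the embedding of $G_k$, and put $\alpha(u)=(k^2\,|\,\alpha_k(u))$ for $u\in G_k$. Apart from finitely many pairs, $d(u,v)\le R$ implies $d_G(u,v)\le R$, and hence $\|\alpha(u)-\alpha(v)\|_p\le LR$. Conversely, apart from finitely many pairs, $\|\alpha(u)-\alpha(v)\|_p\le R$ implies that $u$ and $v$ lie in a single $G_k$ with $R_k>R^p$. Then $d(u,v)\le d_G(u,v)\le R^p$. Finitely many pairs do not affect the finiteness of either supremum.
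\end{proof}

\subsection{Embedding the two pieces}

\begin{proof}[Proof of Lemma~\ref{lem:pieces}]
Fix $p>2$. By Theorem~\ref{thm:core}(b) and \eqref{eq:params}, the cores $Y$ have $(6,R_k)$-embeddings into $\ell_p$ with $R_k\to\infty$. (For the finitely many $k$ with $mn^{-1/p}<1$, take $R_k=0$.) The graph $A_k$ is $Y$ with trees attached, so Lemma~\ref{lem:compose} extends these embeddings to $A_k$.

Now fix $p\ge1$. The action on $Y$ is free and $j_\sigma$ is injective. So for fixed $\sigma$ and $y$, the vertices $(\sigma,z,W_\sigma^xy)$ span a copy of $\Lambda[2]$, and $Q$ is a disjoint union of such copies. The graph $B_k$ is $Q$ with paths attached. By Lemmas~\ref{lem:homology} and \ref{lem:compose}, it has a $(2,\girth(\Lambda_k))$-embedding into $\ell_p$.

Finally, fix $R$. All but finitely many pairs of points of $X$ with $d(u,v)\le R$ lie in one component of some $X_k$ with $2r>R$. By \eqref{eq:local}, the hypothesis of Lemma~\ref{lem:assemble} holds for both $A$ and $B$.
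\end{proof}

\section{The rigid core}\label{sec:core}

In this section we prove Theorem~\ref{thm:core}. We lift an expander to a torus, on which the $W_j$ act as half-turns. We then pass to a homology cover, which makes the quotient by the half-turns embeddable. Taking this cover modulo $3$ is what preserves the spectral gap that the half-turns detect.

Let $Z$ be a graph from Fact~\ref{fact:lps} with girth at least $g$ and with $N\ge n\ln(2m)$ vertices. Fix an orientation of $Z$. For $\zeta\in\ZZ_{2m}^n$, let $\chi_\zeta(w)=\exp(\mathrm{i}\pi\langle\zeta,w\rangle/m)$ be the corresponding character of $\ZZ_{2m}^n$. Call $\zeta$ \emph{heavy} if at least $2m^2$ of its coordinates are odd.

\begin{lem}\label{lem:voltage}
There are vectors $v_e\in\{0,1\}^n\subseteq\ZZ_{2m}^n$, $e\in\Edg(Z)$, such that for every heavy $\zeta$ and every $\varphi:\Ver(Z)\to\CC$,
\[
\Ex_{e=(z,z')}\big|\varphi(z)-\chi_\zeta(v_e)\varphi(z')\big|^2\ge\|\varphi\|_2^2/49 .
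\]
\end{lem}

Fix such vectors. We define three graphs by listing the edges that lie over each oriented edge $e=(z,z')$ of $Z$.
\begin{itemize}
\item $Y_0$ has vertex set $\Ver(Z)\times\ZZ_{2m}^n$, and joins $(z,w)$ to $(z',w+v_e)$.
\item $\overline Y$ has vertex set $\Ver(Z)\times\ZZ_m^n$, and has an oriented edge, named $(e,\bar w)$, from $(z,\bar w)$ to $(z',\bar w+v_e)$.
\item $Y$ has vertex set $\Ver(Z)\times\ZZ_{2m}^n\times\ZZ_3^{\Edg(\overline Y)}$, and joins $(z,w,x)$ to $(z',w+v_e,x+\one_{(e,\,w\bmod m)})$.
\end{itemize}
Each of these graphs covers $Z$, so it is $258$-regular and has girth at least $g$. Let $W_j$ add $m$ to the coordinate $w_j$. This does not change $w\bmod m$, so it is an automorphism of $Y$. The $W_j$ generate a free action of $\ZZ_2^n$, and the quotient of $Y$ by this action is $\overline Y[3]$. Translations of $x$ are also automorphisms. They commute with the $W_j$, and the quotient of $Y$ by them is $Y_0$.

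For $\xi\subseteq\{1,\dots,n\}$, let $\mathcal L_\xi$ be the space of functions $\varphi:\Ver(Y)\to\CC$ such that $\varphi\circ W_j=-\varphi$ for $j\in\xi$ and $\varphi\circ W_j=\varphi$ for $j\notin\xi$. These spaces decompose $L_2(\Ver(Y))$ orthogonally, and each is invariant under $P$.

\begin{lem}\label{lem:gap}
If $|\xi|\ge2m^2$, then $P$ has norm at most $\kappa:=1-1/1764$ on $\mathcal L_\xi$.
\end{lem}

\subsection{Proofs of the spectral bounds}

\begin{proof}[Proof of Lemma~\ref{lem:voltage}]
Choose the $v_e$ independently and uniformly. For heavy $\zeta$,
\[
|\Ex\,\chi_\zeta(v_e)|=\prod_{j}\Big|\cos\frac{\pi\zeta_j}{2m}\Big|\le\Big(\cos\frac{\pi}{2m}\Big)^{2m^2}\le e^{-2}<\frac14 .
\]
Fix a heavy $\zeta$ and a function $\psi$ from $\Ver(Z)$ to the $16$th roots of unity. The $129N$ variables $\operatorname{Re}\big(\overline{\psi(z)}\chi_\zeta(v_e)\psi(z')\big)$ are independent, lie in $[-1,1]$, and have means at most $1/4$. By Hoeffding's inequality, their average exceeds $1/2$ with probability at most $e^{-129N/32}\le e^{-4N}$. There are at most $(2m)^n16^N\le e^{3.8N}$ pairs $(\zeta,\psi)$. So some choice of the $v_e$ satisfies, for all such pairs,
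\begin{equation}\label{eq:net}
\Ex_e|\psi(z)-\chi_\zeta(v_e)\psi(z')|^2\ge1 .
\end{equation}

Now let $\|\varphi\|_2=1$, and let $\delta^2$ be the left side of the inequality in the lemma. Then $\Ex_e\big(|\varphi(z)|-|\varphi(z')|\big)^2\le\delta^2$. The eigenvalue bound in Fact~\ref{fact:lps} shows that the variance of $|\varphi|$ is at most $\delta^2$. Hence $\Ex|\varphi|\ge(\Ex|\varphi|)^2\ge1-\delta^2$, and so $\Ex(|\varphi|-1)^2\le2\delta^2$. Round the argument of $\varphi$ to obtain a function $\psi$ as above with $\|\varphi-\psi\|_2\le\sqrt2\,\delta+\pi/16$. By \eqref{eq:net}, the triangle inequality and the regularity of $Z$,
\[
1\le\delta+2\big(\sqrt2\,\delta+\pi/16\big).
\]
This gives $\delta\ge1/7$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
Write $\mathcal E(\varphi)$ for the average of $|\varphi(y)-\varphi(y')|^2$ over the edges of $Y$. The operator $P$ is positive semidefinite, and $\langle\varphi,(I-P)\varphi\rangle=\mathcal E(\varphi)/4$. So it suffices to prove that $\mathcal E(\varphi)\ge\|\varphi\|_2^2/441$ on $\mathcal L_\xi$.

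Decompose $\mathcal L_\xi$ according to the characters of the group of translations of $x$. This decomposition is orthogonal and $P$-invariant. We may therefore assume that each translation multiplies $\varphi$ by a cube root of unity. Define $\psi=\varphi^3/|\varphi|^2$, with $\psi=0$ where $\varphi=0$. Then $\psi$ does not depend on $x$, so it is a function on $Y_0$. It still belongs to $\mathcal L_\xi$, since $(-1)^3=-1$. The map $c\mapsto c^3/|c|^2$ preserves the modulus and triples the argument, so it is $3$-Lipschitz on $\CC$. Thus
\[
\|\psi\|_2=\|\varphi\|_2\qquad\text{and}\qquad\mathcal E(\psi)\le9\,\mathcal E(\varphi).
\]
Expand $\psi(z,w)=\sum_\zeta\psi_\zeta(z)\chi_\zeta(w)$. Since $W_j$ multiplies $\chi_\zeta$ by $(-1)^{\zeta_j}$, only those $\zeta$ whose set of odd coordinates is $\xi$ occur. All of them are heavy. Parseval's identity and Lemma~\ref{lem:voltage} give
\[
\mathcal E(\psi)=\sum_\zeta\Ex_{e=(z,z')}\big|\psi_\zeta(z)-\chi_\zeta(v_e)\psi_\zeta(z')\big|^2\ge\|\psi\|_2^2/49 .\qedhere
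\]
\end{proof}

\subsection{Properties of the core}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Part (a) holds because an edge changes $w_j$ by at most $1$.

For (b), we use a second composition, in which the clusters are the orbits of $\ZZ_2^n$. One block embeds the quotient, and another separates the points within each orbit. Let $\bar u$ denote the image of $u$ in $\overline Y[3]$, and let $\beta$ be a $(2,g)$-embedding of $\overline Y[3]$ from Lemma~\ref{lem:homology}. For $u=(z,w,x)$, put
\[
\tau(u)=\big(a\,e^{\mathrm{i}\pi w_j/m}\big)_{j=1}^n,\qquad\alpha(u)=\big(\beta(\bar u)\,\big|\,\tau(u)\big).
\]
An edge changes $\tau$ by at most $n^{1/p}\cdot a\pi/m=\pi$, so it changes $\alpha$ by at most $2+\pi<6$. Distinct points of one orbit have $\tau$-images at distance at least $2a$.

Let $u,v$ lie in one component of $Y$, and let $h$ be the distance between $\bar u$ and $\bar v$. Lift a shortest path between them to a path that starts at $u$. It ends at a point $v'$ in the orbit of $v$. There are three cases.
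\begin{enumerate}
\item If $v'=v$, then $d_Y(u,v)\le h$, and the first block gives $\|\alpha(u)-\alpha(v)\|_p^p\ge\min\{d_Y(u,v),g\}$.
\item If $h\ge a/\pi$, the first block gives $\|\alpha(u)-\alpha(v)\|_p^p\ge\min\{a/\pi,g\}$.
\item Otherwise $\|\tau(u)-\tau(v)\|_p\ge2a-\pi h\ge a$, and $a^p\ge a/\pi$ because $a\ge1$.
\end{enumerate}

For (c), each $\partial_j$ preserves every $\mathcal L_\xi$, so by orthogonality we may assume that $\varphi\in\mathcal L_\xi$. Then
\[
\Ex_j\|\partial_jP^i\varphi\|_2^2=\frac{4|\xi|}{n}\|P^i\varphi\|_2^2 .
\]
If $|\xi|\ge2m^2$, this is at most $4\kappa^{2i}\|\varphi\|_2^2$ by Lemma~\ref{lem:gap}. Otherwise it is at most $(8m^2/n)\|\varphi\|_2^2$.
\end{proof}

\section{Estimates in curved spaces}\label{sec:bounds}

It remains to prove Lemmas~\ref{lem:smooth} and \ref{lem:linear}. In each proof we write the quantity of interest as a telescoping sum, and Definition~\ref{def:curved} shows that its terms decay geometrically, up to a small error.

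\subsection{Proof of the smoothing bounds}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
Consider the operator that sends $\varphi$ to the function $(j,y)\mapsto\frac12\partial_jP^i\varphi(y)$. Its $1\to1$ and $\infty\to\infty$ norms are at most $1$. Since $m\le\eta\sqrt n$, Theorem~\ref{thm:core}(c) bounds its $2\to2$ norm by $\kappa^i+2\eta$. So every $E$-valued $\varphi$ satisfies
\begin{equation}\label{eq:interp}
\Ex_{j,y}\|\partial_jP^i\varphi(y)\|\le4K\big(\kappa^{\theta i}+\eta^\theta\big)\|\varphi\|_\infty .
\end{equation}
Let $i_0$ be the least integer with $\kappa^{i_0}\le\eta$, and put $U=P^{i_0}$. Part (b) is \eqref{eq:interp} with $i=i_0$.

For part (a), we have $\|\varphi-P\varphi\|_\infty\le1$ and $\varphi-U\varphi=\sum_{i<i_0}P^i(\varphi-P\varphi)$. Applying \eqref{eq:interp} to each term gives
\[
\Ex_{j,y}\|\partial_j(\varphi-U\varphi)(y)\|\le4K\Big(\frac1{1-\kappa^\theta}+i_0\eta^\theta\Big).
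\]
Since $i_0=O(1+\ln(1/\eta))$, the product $i_0\eta^\theta$ is bounded in terms of $\theta$.
\end{proof}

\subsection{Proof of the bound on linear coefficients}

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
Let $J\subseteq\Edg(\Lambda)$ be nonempty. The operator $\varphi\mapsto(\widehat\varphi(e))_{e\in J}$ has $1\to1$ and $\infty\to\infty$ norms at most $1$. By Bessel's inequality, its $2\to2$ norm is at most $|J|^{-1/2}$. Hence every $E$-valued $\varphi$ on the cube satisfies
\begin{equation}\label{eq:coeff}
\Ex_{e\in J}\|\widehat\varphi(e)\|\le K|J|^{-\theta/2}\|\varphi\|_\infty .
\end{equation}
For adjacent vertices $z,z'$, define $\Delta_{z,z'}(x)=G_z(x)-G_{z'}(x+\one_{\{z,z'\}})$. Then $\|\Delta_{z,z'}\|_\infty\le1$, and
\begin{equation}\label{eq:sign}
\widehat{\Delta_{z,z'}}(e)=
\begin{cases}
\widehat{G_z}(e)-\widehat{G_{z'}}(e)&\text{if }e\ne\{z,z'\},\\
\widehat{G_z}(e)+\widehat{G_{z'}}(e)&\text{if }e=\{z,z'\}.
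\end{cases}
\end{equation}

Let $z_0,z_1,\dots,z_{s+1}$ be a uniformly random non-backtracking path in $\Lambda$, and put $e=\{z_0,z_1\}$. The girth exceeds $2s+2$, so no later edge of the path equals $e$. The first case of \eqref{eq:sign} gives
\begin{equation}\label{eq:telescope}
\widehat{G_{z_1}}(e)-\widehat F(e)=\sum_{i=1}^s\widehat{\Delta_{z_i,z_{i+1}}}(e)+\big(\widehat{G_{z_{s+1}}}(e)-\widehat F(e)\big).
\end{equation}
Condition on $(z_i,z_{i+1})$, where $1\le i\le s$. There are $257^i$ equally likely ways to continue the path backwards to $z_0$. They give distinct edges $e$, again by the girth. So \eqref{eq:coeff} bounds the expected norm of the $i$th term of the sum by $K\cdot257^{-\theta i/2}$. For the last term of \eqref{eq:telescope}, condition on $(z_s,z_{s+1})$ and apply \eqref{eq:coeff} to $G_{z_{s+1}}-F$. Altogether,
\[
\Ex\big\|\widehat{G_{z_1}}(e)-\widehat F(e)\big\|\le K\sum_{i\ge1}257^{-\theta i/2}+KR\cdot257^{-\theta s/2}.
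\]
The pair $(z_0,z_1)$ is a uniform directed edge, so the same bound holds with $z_0$ in place of $z_1$. Finally, the second case of \eqref{eq:sign} gives
\[
2\widehat F(e)=\widehat{\Delta_{z_0,z_1}}(e)-\big(\widehat{G_{z_0}}(e)-\widehat F(e)\big)-\big(\widehat{G_{z_1}}(e)-\widehat F(e)\big).
\]
The first term on the right has norm at most $1$, and we have just bounded the expected norms of the other two.
\end{proof}

\section{Conclusion}

We have shown that the union theorem for coarse embeddings into $\ell_p$ holds exactly when $p\le2$. For $p>2$, adding a Hilbertian set to an $\ell_p$-embeddable set can destroy embeddability into every $L_q$ with $q<\infty$, even at bounded degree. The following questions are not answered by our proof.
\begin{itemize}
\item Does our space $X$ coarsely embed into some uniformly convex Banach space? More generally, is the class of spaces that coarsely embed into uniformly convex spaces closed under finite unions?
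\item Does the union theorem hold in $\ell_p$ for $p>2$ when one of the two pieces has Yu's property A?
\item Can a finitely generated group be a counterexample? Is coarse embeddability of groups into $\ell_p$, $p>2$, preserved by amalgamated free products?
\end{itemize}

\end{document}
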